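\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\newcommand{\pf}{\noindent{\sl Proof: }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\title[Two different monomial weights]{Isoperimetric sets\\ for two different monomial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the isoperimetric problem in the orthant $(0,\infty)^N$ with perimeter density $x^A$ and volume density $x^B$, where $a_i\ge0$ and $b_i>-1$. In every dimension we find all pairs $(A,B)$ for which the isoperimetric inequality holds. Outside a critical set of exponents we also decide whether an optimal set exists. We prove that the optimal set is unique up to dilations in three situations: in every dimension if $\sum a_i\ge1+\sum b_i$, in the plane if $b_1<a_1$ and $b_2<a_2$, and in dimensions two and three if the perimeter is the Euclidean one. Applications concern products of Hardy weights, Cheeger constants and eigenvalues.
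\end{abstract}
\maketitle

\section{Introduction}

Isoperimetric problems with one monomial density for both perimeter and volume are well understood. The optimal sets are portions of balls, see \cite{MS}, \cite{CR}, \cite{CRS}, \cite{CGPRS}. Much is also known about two different radial powers, see \cite{ABCMP1}, \cite{Howe}, \cite{FLZ}.

For two different monomials, balls are no longer optimal. Alvino, Brock, Chiacchio, Mercaldo and Posteraro \cite{ABCMP2} found explicit minimizers in the half-plane for the densities $y^\alpha$ and $y^\beta$. The Grushin problems of \cite{MM} and \cite{FM} are closely related. In these works symmetry leads to an ordinary differential equation. For arbitrary monomials, Castro \cite{Ca1} and Abreu and Fernandes \cite{AF} studied the validity of the inequality, and extremals of the related Sobolev inequalities are considered in \cite{Ca2}. To our knowledge, the existence and uniqueness of optimal sets have not been established in this generality.

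Let $N\ge2$, $Q=(0,\infty)^N$, and let $A=(a_i)$, $B=(b_i)$ satisfy
\begin{equation}\label{ab}
a_i\ge0,\qquad b_i>-1\qquad(i=1,\dots,N).
\end{equation}
Write $x^A=x_1^{a_1}\cdots x_N^{a_N}$, $|A|=\sum a_i$, $|B|=\sum b_i$, and
\[
\theta=\frac{N-1+|A|}{N+|B|},\qquad w_i=a_i+1-\theta(b_i+1).
\]
We consider the scale invariant problem
\[
{\bf(P)}\qquad \mu(A,B)=\inf\left\{\frac{\displaystyle\int_{Q\cap\partial^*E}x^A\,d\HH}{\Big[\displaystyle\int_Ex^B\,dx\Big]^{\theta}}:\ E\subset Q,\ 0<\int_Ex^Bdx<\infty\right\}.
\]
An open set $K\subset Q$ is called a {\sl lower set} if $x\in K$ and $0<y_i\le x_i$ for all $i$ imply $y\in K$. Our main results, proved in Section 2, are the following two theorems.

\begin{theorem}\label{T1}
Assume \eqref{ab}.

{\rm(i)} We have $\mu(A,B)>0$ if and only if
\[
\theta\le1\ \text{ and }\ \min_iw_i\ge1-\theta,\qquad\text{or}\qquad \theta>1\ \text{ and }\ \min_iw_i>0.
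\]

{\rm(ii)} If $\min w_i\le0$, then {\bf(P)} has no minimizer. It has one if
\begin{equation}\label{sub}
\min_iw_i>0,\qquad\text{and}\qquad a_j>\theta b_j\ \text{ whenever }b_j>a_j.
\end{equation}

{\rm(iii)} If $b_i\le a_i$ for all $i$, every minimizer is, up to a null set, a lower set $K$. The hypersurface $Q\cap\partial K$ is a smooth radial graph on which
\begin{equation}\label{EL}
H+\sum_ia_i\frac{\nu_i}{x_i}=\lambda\,x^{B-A}.
\end{equation}
Here $\nu$ is the outer normal, $H$ is the sum of the principal curvatures, and $\lambda>0$ is a constant.
\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{ab} and $\min w_i>0$. Problem {\bf(P)} has exactly one minimizer, up to dilations and null sets, in each of the following cases:

{\rm(a)} $N\ge2$ and $|A|\ge|B|+1$;

{\rm(b)} $N=2$, $b_1<a_1$ and $b_2<a_2$;

{\rm(c)} $N\le3$, $A=0$ and $b_i\le0$ for all $i$.

\noindent If $\theta<1$ in case {\rm(b)}, the minimizer is bounded and its free boundary has positive curvature.
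\end{theorem}

\begin{remark}\rm
{\bf(a)} Take $A=(0,\alpha)$ and $B=(0,\beta)$. Then (i) gives the range $\alpha\le\beta+1$, $\beta\le2\alpha$ of \cite{ABCMP2}.

{\bf(b)} For $A,B\ge0$, it is shown in \cite{AF} that $1-\theta\le w_i\le1$ is necessary for the inequality, and sufficient if $\theta\le1$. The range $\theta>1$ is left open there. Part (i) settles it and shows that this condition is not sufficient; an example is $A=(1,2)$, $B=0$. The problem in \cite{AF} is posed in $\R^N$, but reflection and splitting into orthants show that the two constants vanish together.

{\bf(c)} If $A=0$, then $\mu>0$ forces $b_i\le0$. So for the Euclidean perimeter and $N\le3$, the two theorems decide validity, existence and uniqueness for every monomial volume. The same is true in all dimensions when $|A|\ge|B|+1$.

{\bf(d)} We do not solve {\bf(P)} completely. Existence is not decided when $\theta<1$ and $a_j=\theta b_j>0$ for some $j$. Uniqueness for $\theta<1$ is proved only in cases (b) and (c).
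\end{remark}

The three parts of Theorem \ref{T2} have different proofs. In case (a) the problem is convex in a power of the radial function. The same range of homogeneities is the favourable one for radial weights, see \cite{Howe}, \cite{ABCMP1}. In case (b) we derive curvature bounds from a cooperative system, and then compare two minimizers by Knothe's map \cite{Kn}. In case (c) we show that each component of the difference of two minimizers reaches every coordinate hyperplane. This is topologically impossible, in the spirit of the nodal line arguments of \cite{DGP}. Section 3 contains the applications.

\section{Isoperimetric inequality in the orthant}

Throughout we assume \eqref{ab} and identify sets that differ by a null set. Put
\[
V_B(E)=\int_Ex^Bdx,\qquad P_A(E)=\int_{Q\cap\partial^*E}x^Ad\HH,
\]
with $P_A(E)=\infty$ if $E$ is not of locally finite perimeter in $Q$. We call $E$ {\sl admissible} if $0<V_B(E)<\infty$ and $P_A(E)<\infty$. Standard facts on sets of finite perimeter are taken from \cite{AFP}. The letters $C,c$ denote positive constants.

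Set $\one=(1,\dots,1)$, $n=N-1+|A|$, $D=N+|B|$ and $d_i=a_i-b_i$. Then
\begin{equation}\label{id}
\sum_iw_i=1,\qquad w_i-(1-\theta)=a_i-\theta b_i,\qquad d_i=w_i+(\theta-1)(b_i+1).
\end{equation}
Also $\theta\ge1$ if and only if $\sum d_i\ge1$.

When an index $i$ is fixed, a hat means that the $i$-th coordinate is omitted, and $E_{\hat x}\subset(0,\infty)$ is the slice of $E$ over $\hat x$. We say that $E$ is {\sl $i$-monotone} if almost every slice is empty or of the form $(0,t)$. A set which is $i$-monotone for all $i$ is equivalent to a lower set.

\begin{lemma}\label{Lsl}
Let $E$ be admissible and fix $i$. Almost every slice is bounded. Put $F_i(\hat x)=\hat x^{\hat A}(\operatorname{ess\,sup}E_{\hat x})^{a_i}$ if $|E_{\hat x}|>0$, and $F_i=0$ otherwise. Then $x^A\chi_E\le F_i$ a.e., and
\begin{equation}\label{Fi}
0<\int F_i\,d\hat x\le\int_{Q\cap\partial^*E}x^A|\nu_i|\,d\HH\le P_A(E).
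\end{equation}
Moreover $P_A(E\cap(0,R)^N)\le P_A(E)$ for all $R>0$. Hence bounded sets suffice in {\bf(P)}.
\end{lemma}

\pf Let $p(\hat x)=\sum t^{a_i}$, summed over $t\in(0,\infty)\cap\partial^*E_{\hat x}$. By slicing, the middle surface integral in \eqref{Fi} equals $\int\hat x^{\hat A}p\,d\hat x$. Hence almost every slice has finitely many boundary points in $(1,\infty)$. Since $b_i>-1$, it contains no half-line. So it is bounded, and its top point contributes to $p$. This proves \eqref{Fi}.

For a.e. $R$, cutting $E$ at $x_i=R$ creates boundary of weighted area at most $\int_{\{\operatorname{ess\,sup}E_{\hat x}>R\}}F_i$. The part removed has at least this area. Lower semicontinuity gives the same conclusion for all $R$. Now apply this in each direction. \eop

We begin with the necessary conditions.

\begin{lemma}\label{Lnec}
We have $\mu(A,B)=0$ if, for some $i$, either $w_i<0$, or $w_i<1-\theta$, or $w_i=0$ and $\theta>1$.
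\end{lemma}

\pf For the box with $i$-th side $(t_i,2t_i)$ and other sides $(0,t_j)$, the quotient $P_A/V_B^\theta$ is comparable to $t^w\sum_j1/t_j$. If $w_i<0$, take $t_j=1$ for $j\ne i$ and let $t_i\to\infty$.

For the cube $(0,1)^N+te_i$ with $t$ large, the quotient is comparable to $t^{a_i-\theta b_i}$. By \eqref{id} this tends to zero if $w_i<1-\theta$.

Finally let $w_i=0$ and $\theta>1$. Take the boxes above with $t_i=2^h$ and $t_j=s_h$ for $j\ne i$, where $s_h$ is chosen so that the volume is one. Then $s_h\to0$, and the perimeters are at most $C(1+2^{-h}s_h)\le C$. The boxes are disjoint, so the union of $m$ of them has quotient at most $Cm^{1-\theta}$. \eop

Put $I=\{i:b_i\le a_i\}$ and $J=\{j:b_j>a_j\}$. For $k\in\mathbb Z^N$ let $R_k=\prod_i(2^{k_i},2^{k_i+1})$. The next estimate gives compactness.

\begin{lemma}\label{Ltight}
Assume \eqref{sub}. If $E$ is admissible, $i$-monotone for all $i\in I$, and $P_A(E)\le1$, then
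\[
V_B(E\cap R_k)\le C\,2^{-c|k|}\qquad(k\in\mathbb Z^N),
\]
where $C,c$ depend only on $A,B$.
\end{lemma}

\pf Write $R_k=R^I\times R^J$. Let $T$ be the set of $x_J\in R^J$ for which $\{x_I\in R^I:(x_I,x_J)\in E\}$ has positive measure, and put $v=|T|/|R^J|$. If $J=\emptyset$, then $v\in\{0,1\}$. We may assume $v>0$. By monotonicity,
\[
E\cap R_k\subset R^I\times T,\qquad \tfrac12R^I\times T\subset E .
\]
Among the lines parallel to $e_i$ through $\frac12R^I\times R^J$, let $\pi_i$ be the proportion that meet $\frac12R^I\times T$ in positive length. Then $\pi_i\ge v$. The Loomis--Whitney inequality gives $\prod_{j\in J}\pi_j\ge v^{\#J-1}$. By \eqref{Fi},
\begin{equation}\label{pi}
\pi_i\,2^{k\cdot(A+\one)-k_i}\le C\qquad(i=1,\dots,N).
\end{equation}

By \eqref{sub} and \eqref{id} we can fix $0<\varepsilon<\min w_i$ with
\[
\sigma:=1-\min_{j\in J}w_j+\varepsilon<\theta.
\]
If $J=\emptyset$, put $\sigma=\theta/2$. Let $k_p$ and $k_q$ be the smallest and largest entries of $k$, and put
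\[
o=k_q-k_p,\qquad L=k\cdot(B+\one),\qquad w'=w+\varepsilon(e_p-e_q).
\]
Then $w'$ is a probability vector, and $w_j'\ge1-\sigma$ for $j\in J$. Therefore
\[
\prod_i\pi_i^{w_i'}\ge v^{1-(1-\sigma)\#J}\prod_{j\in J}\pi_j^{1-\sigma}\ge v^\sigma .
\]
Raise \eqref{pi} to the power $w'_i$ and multiply over $i$. Since $A+\one-w=\theta(B+\one)$, we get $v^\sigma2^{\theta L+\varepsilon o}\le C$. Also $V_B(E\cap R_k)\le Cv2^L$ and $v\le1$. Hence
\[
\log_2V_B(E\cap R_k)\le C+\min\Big\{L,\ -\Big(\frac\theta\sigma-1\Big)L-\frac\varepsilon\sigma\,o\Big\}\le C-c(|L|+o).
\]
Since $|k|\le C(|L|+o)$, the assertion follows. \eop

\begin{lemma}\label{Lex}
Assume \eqref{sub}. Then $\mu(A,B)>0$ and {\bf(P)} has a minimizer. Every minimizer is $i$-monotone for all $i\in I$.
\end{lemma}

\pf By Lemma \ref{Lsl} and Lemma A (Appendix), there is a minimizing sequence of bounded sets which are $i$-monotone for $i\in I$. Scale them so that $P_A=1$. By Lemma \ref{Ltight} their volumes are bounded, so $\mu>0$. A subsequence converges in $L^1_{\rm loc}(Q)$. Its volumes converge to the volume of the limit, by Lemma \ref{Ltight} and dominated convergence for series. By lower semicontinuity the limit is a minimizer.

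Now let $E$ be any minimizer and $i\in I$. The rearranged set $E^i$ of Lemma A is the increasing union of the sets $(E\cap(0,R)^N)^i$. These satisfy $\mu V_B^\theta\le P_A(E)$, so $V_B(E^i)<\infty$. Minimality now forces $P_A(E^i)=P_A(E)$, and Lemma A gives $E=E^i$. \eop

The next two lemmas treat the limiting exponents. The first uses interpolation between Gagliardo's and Hardy's inequalities. For $B\ge0$ its conclusion is contained in \cite{AF}.

\begin{lemma}\label{Lcrit}
If $\theta<1$ and $\min w_i\ge1-\theta$, then $\mu(A,B)>0$.
\end{lemma}

\pf Put $t_0=(N-1)(1/\theta-1)>0$ and $t_i=a_i/\theta-b_i\ge0$. Then
\begin{equation}\label{simplex}
\sum_{i=0}^Nt_i=1,\qquad B=t_0\,\frac{N}{N-1}A+\sum_{i=1}^Nt_i(A-e_i).
\end{equation}
Let $E$ be bounded and admissible, and put $P=P_A(E)$. We show that $V_B(E)\le CP^{1+t_0/(N-1)}$ for every $B$ of the form \eqref{simplex} with $t_0>0$ and $t_i\ge0$. We use induction on the number of indices $j$ with $a_j=0<t_j$.

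Suppose there are none. By \eqref{Fi} and Gagliardo's product inequality,
\[
\int_Ex^{\frac N{N-1}A}\le\int\prod_iF_i^{\frac1{N-1}}\le P^{\frac N{N-1}},\qquad \int_Ex^{A-e_i}\le\frac P{a_i}\quad\text{if }a_i>0.
\]
H\"older's inequality gives the claim.

Now let $a_j=0<t_j$, so that $b_j=-t_j$. Define $B'$ by \eqref{simplex} with $t'_j=0$ and $t'_i=t_i/(1-t_j)$ for the other indices $i\ge0$. Then $b_j'=0$ and $\hat B=t_j\hat A+(1-t_j)\hat B'$. Hence
\[
(1-t_j)V_B(E)\le\int\hat x^{\hat B}|E_{\hat x}|^{1-t_j}d\hat x\le\Big(\int F_j\Big)^{t_j}V_{B'}(E)^{1-t_j}.
\]
The inductive hypothesis for $B'$ completes the proof. \eop

\begin{lemma}\label{Lface}
If $\theta=1$ and $\min w_i=0$, then $\mu(A,B)>0$ and {\bf(P)} has no minimizer.
\end{lemma}

\pf Here $d=w$. Write $x=(x',x'')$, where $x'$ collects the variables with $w_i>0$. Then $A''=B''$, and the problem for $(A',B')$ again has $\theta=1$. Its constant $\mu'$ is positive. This follows from Lemma \ref{Lex} if $x'$ has at least two entries. If $x'=x_i$, then $\mu'=a_i=b_i+1$.

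By slicing, every admissible $E$ satisfies
\[
P_A(E)>\int_{Q\cap\partial^*E}x^A|\nu'|\,d\HH=\int(x'')^{A''}P_{A'}(E_{x''})\,dx''\ge\mu'V_B(E).
\]
The first inequality is strict because of \eqref{Fi}. On the other hand, for bounded $F$ the set $F\times\{0<x''_j<T\text{ for all }j\}$ has quotient $P_{A'}(F)/V_{B'}(F)+O(1/T)$. Thus $\mu=\mu'$, and it is not attained. \eop

\noindent{\sl Proof of Theorem \ref{T1}: } If $\theta\ge1$ and $\min w_i>0$, then all $d_i>0$ by \eqref{id}, so \eqref{sub} holds. Hence (i) follows from Lemmas \ref{Lnec} and \ref{Lex}--\ref{Lface}. So does (ii), because $\mu=0$ is never attained, by \eqref{Fi}.

For (iii), let $K$ be a minimizer. By (ii), condition \eqref{sub} holds. By Lemma \ref{Lex}, $K$ is a lower set. Its radial function $R$ on $S=Q\cap\mathbb S^{N-1}$ is positive and finite. It is locally Lipschitz, since $R(\omega')\ge R(\omega)\min_i(\omega_i/\omega_i')$. With $U=R^n$ we have
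\begin{equation}\label{polar}
P_A(K)=\int_S\omega^A\sqrt{U^2+n^{-2}|\nabla U|^2}\,d\omega,\qquad V_B(K)=\frac1D\int_S\omega^BU^{1/\theta}d\omega.
\end{equation}
Compactly supported variations of $U$ show that $R$ solves \eqref{EL} weakly, with $\lambda=\theta P_A(K)/V_B(K)$. This quasilinear equation is locally uniformly elliptic along a locally Lipschitz solution. Hence $R$ is smooth, by De Giorgi's theorem and Schauder theory \cite{GT}. \eop

We turn to uniqueness, beginning with the plane. Assume
\begin{equation}\label{plane}
N=2,\qquad d_1>0,\quad d_2>0,\quad d_1+d_2<1,
\end{equation}
and write $(x,y)$ for the coordinates. Let $K$ be a minimizer. By Lemma B (Appendix), its free boundary is a monotone curve from $(0,Y)$ to $(X,0)$ with $0<X,Y<\infty$. Parametrize it by arclength $\ell\in(0,\ell_*)$, so that
\[
x'=\nu_2\ge0,\qquad y'=-\nu_1\le0,\qquad \nu_1'=\kappa\nu_2,\qquad\nu_2'=-\kappa\nu_1.
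\]
Put $\xi_1=\nu_1/x$, $\xi_2=\nu_2/y$ and $G=\lambda x^{-d_1}y^{-d_2}$. Then \eqref{EL} reads
\begin{equation}\label{EL2}
\kappa+a_1\xi_1+a_2\xi_2=G.
\end{equation}

\begin{lemma}\label{Lcurv}
Assume \eqref{plane}. The functions $q_i=d_iG+a_i(\kappa-\xi_i)$ are nonnegative, and
\[
n\kappa\ge(1-d_1-d_2)G>0.
\]
\end{lemma}

\pf {\sl Step 1: A cooperative system.} Put $\rho_1=\nu_2/x\ge0$ and $\rho_2=\nu_1/y\ge0$, so that $\rho_1+\rho_2>0$. We have
\[
\xi_1'=\rho_1(\kappa-\xi_1),\qquad\xi_2'=-\rho_2(\kappa-\xi_2),\qquad G'=(d_2\rho_2-d_1\rho_1)G.
\]
By \eqref{EL2}, $\kappa'=\rho_2q_2-\rho_1q_1$. Consequently
\begin{align}
q_1'&=\rho_1\big[d_1(1-d_1)G-(a_1+1)q_1\big]+\rho_2\big[d_1d_2G+a_1q_2\big],\label{q1}\\
-q_2'&=\rho_2\big[d_2(1-d_2)G-(a_2+1)q_2\big]+\rho_1\big[d_1d_2G+a_2q_1\big].\label{q2}
\end{align}
For $Z=a_2q_1-a_1q_2$ these equations give
\begin{equation}\label{Z}
Z'\ge-a_2\rho_1q_1-a_1\rho_2q_2\ge0\qquad\text{wherever }q_1,q_2\le0.
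\end{equation}

{\sl Step 2: The ends.} By Lemma B, as $\ell\to0$ we have $\xi_1/G\to1/(b_1+1)$ and $\xi_2/G\to0$. Therefore
\[
q_1/G\to d_1(1-d_1)/(b_1+1)>0.
\]
In the same way $q_2>0$ near $\ell_*$.

{\sl Step 3: Positivity.} Let $(\ell_0,\ell_1)$ be a component of $\{q_1<0\}$. By Step 2, $\ell_0>0$. Hence $q_1(\ell_0)=0$ and $q_1'(\ell_0)\le0$. By \eqref{q1}, $a_1q_2(\ell_0)<0$, and so $Z(\ell_0)>0$.

By \eqref{Z}, $Z$ stays positive as long as $q_1,q_2\le0$. During that time $a_1q_2<a_2q_1\le0$, so $q_2$ cannot reach zero. Thus $q_2<0$ on $[\ell_0,\ell_1)$.

The symmetric argument, with the orientation reversed, gives $\{q_2<0\}\subset\{q_1<0\}$. This contradicts $q_2(\ell_0)<0=q_1(\ell_0)$. Hence $q_1\ge0$, and then $q_2\ge0$ by the same inclusion. Finally, \eqref{EL2} gives $q_1+q_2=n\kappa-(1-d_1-d_2)G$. \eop

Since $\kappa>0$, we have $\nu_1,\nu_2>0$. The curve is the graph of a smooth decreasing function $f$ on $(0,X)$. From now on we regard all quantities on it as functions of $x$, and primes mean $d/dx$. Then $\nu_1'=\kappa$ and $\nu_2'=\kappa f'$. Put
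\[
W=x^{a_1}f^{a_2+1},\qquad \Pi=xW\Big[\frac G{b_2+1}-\frac{a_1\xi_1}{a_2+1}-\xi_2\Big].
\]

\begin{lemma}\label{LPi}
Assume \eqref{plane}. Then $\Pi\ge0$, $\Pi(0+)=\Pi(X-)=0$, and
\begin{equation}\label{Pid}
-\Pi'=W\Big[\frac{a_1(\kappa+a_1\xi_1)}{a_2+1}+(a_1+1)\xi_2-\frac{b_1+1}{b_2+1}\,G\Big].
\end{equation}
\end{lemma}

\pf Fix $y\in(0,f(x))$, and consider
\[
\Phi(t)=\lambda t^{-d_1}y^{-d_2}-a_1\xi_1(t)\qquad\text{for }x\le t\le f^{-1}(y).
\]
There $y\le f(t)$, so $t\Phi'(t)\le-q_1(t)\le0$. By \eqref{EL2},
\[
\lambda x^{-d_1}y^{-d_2}-a_1\xi_1(x)\ge\Phi(f^{-1}(y))=y^{-a_2}\frac d{dy}\Big(y^{a_2}\nu_2(f^{-1}(y))\Big).
\]
Multiply by $y^{a_2}$ and integrate over $(0,f(x))$. Since $\nu_2(X-)=0$, we obtain $\Pi\ge0$.

Next, write
\[
\Pi=\frac{\lambda x^{b_1+1}f^{b_2+1}}{b_2+1}-\frac{a_1x^{a_1}f^{a_2+1}\nu_1}{a_2+1}-x^{a_1+1}f^{a_2}\nu_2.
\]
The first term bounds $\Pi$ from above and vanishes at both ends. On differentiating, the terms containing $f'$ add up to
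\[
x^{a_1+1}f^{a_2}f'\,(G-a_1\xi_1-a_2\xi_2-\kappa)=0.
\]
The remaining terms give \eqref{Pid}. \eop

\begin{lemma}\label{L2d}
Assume \eqref{plane}. Two minimizers with the same volume coincide.
\end{lemma}

\pf Let $K,\tilde K$ be the minimizers, with profiles $f$ on $(0,X)$ and $\tilde f$ on $(0,\tilde X)$. The quantities $\nu,\kappa,\xi_i,W,\Pi$ refer to $K$.

{\sl Step 1: Matching.} Define the increasing diffeomorphism $\phi:(0,X)\to(0,\tilde X)$ by
\[
\int_0^{\phi(x)}t^{b_1}\tilde f^{\,b_2+1}dt=\int_0^xt^{b_1}f^{b_2+1}dt.
\]
Put $\psi=\tilde f\circ\phi$ and
\[
\sigma=\log\frac\phi x,\qquad\tau=\log\frac\psi f,\qquad j=\log\frac{x\phi'}\phi=\log(1+x\sigma').
\]
The function $\sigma$ is bounded, since $f(0+)$, $\tilde f(0+)$, $X$ and $\tilde X$ are finite and positive. Differentiating the definition of $\phi$ gives
\begin{equation}\label{mass}
(b_1+1)\sigma+(b_2+1)\tau+j=0.
\end{equation}

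{\sl Step 2: A lower bound for the perimeter.} We use the Cauchy--Schwarz inequality and integrate by parts. There are no boundary terms, because $\nu_1(0+)=0$ and $\psi(X-)=0$. We get
\begin{align*}
P_A(\tilde K)&\ge\int_0^X\phi^{a_1}\psi^{a_2}(\nu_2\phi'-\nu_1\psi')\,dx\\
&=\int_0^XW\Big[\frac\kappa{a_2+1}e^{z_1}+\frac{a_1\xi_1}{a_2+1}e^{z_1+j}+\xi_2e^{z_2}\Big]dx,
\end{align*}
where
\[
z_1=a_1\sigma+(a_2+1)\tau,\qquad z_2=(a_1+1)\sigma+a_2\tau+j.
\]
For $\tilde K=K$ equality holds and all the exponents vanish.

{\sl Step 3: Convexity.} Write each exponential as $e^z=1+z+r(z)$, with $r(z)>0$ for $z\ne0$. The constant terms integrate to $P_A(K)$. In the linear terms, the coefficient of $\tau$ is $WG$, by \eqref{EL2}. We eliminate $\tau$ by \eqref{mass} and use \eqref{Pid}. The linear terms then add up to
\[
-\Pi'\sigma-\frac\Pi x\,j\ge-\Pi'\sigma-\Pi\sigma'=-(\Pi\sigma)'.
\]
Here we used $\Pi\ge0$ and $j\le x\sigma'$. Integrate over $(\varepsilon,X-\varepsilon)$ and let $\varepsilon\to0$. By Lemma \ref{LPi},
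\[
0=P_A(\tilde K)-P_A(K)\ge\int_0^XW\Big[\frac\kappa{a_2+1}\,r(z_1)+\xi_2\,r(z_2)\Big]dx.
\]
Since $\kappa,\xi_2>0$, we get $z_1=z_2=0$. By \eqref{mass} this means
\[
a_1\sigma+(a_2+1)\tau=0,\qquad d_1\sigma-(1-d_2)\tau=0.
\]
The determinant is negative. So $\sigma=\tau=0$ and $\tilde K=K$. \eop

The last lemma holds in every dimension.

\begin{lemma}\label{Lwall}
Let $A=0$ and $b_i\le0$ for all $i$. Let $K_0,K_1$ be minimizers with the same volume $V$, and let $\mathcal C$ be a component of $K_0\setminus\overline{K_1}$. Then for each $i$ there is a point $p$, with $p_i=0$ and $p_j>0$ for $j\ne i$, such that $\mathcal C$ contains all points of $Q$ near $p$.
\end{lemma}

\pf {\sl Step 1: The boundaries are graphs.} Put $G=\lambda x^B$. On each of the connected hypersurfaces $Q\cap\partial K_k$ we have $\nu_i\ge0$ and $H=G$. Hence
\[
\Delta\nu_i+\big(|{\rm II}|^2+\partial_\nu G\big)\nu_i=\partial_iG\le0,
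\]
where ${\rm II}$ is the second fundamental form. By the strong maximum principle and \eqref{Fi}, $\nu_i>0$.

In particular the boundary contains no segment parallel to $e_i$. So $K_k=\{0<x_i<f_k(\hat x)\}$, where $f_k$ is continuous on $(0,\infty)^{N-1}$, nonincreasing in each variable, and smooth where it is positive. Moreover
\[
P_0(K_k)=\int_{\{f_k>0\}}\sqrt{1+|\nabla f_k|^2}\,d\hat x.
\]
The set $\mathcal C$ is the region between the two graphs over a component $\mathcal O$ of $\{f_0>f_1\}$.

If $f_1$ vanishes at a point of $\mathcal O$, then by monotonicity it vanishes on an open subset of $\mathcal O$, and the lemma follows. We assume that $f_1>0$ on $\mathcal O$ and derive a contradiction.

{\sl Step 2: An exchange.} Put $u=(f_0-f_1)\chi_{\mathcal O}$. This function is continuous, and $(u-\varepsilon)_+$ is locally Lipschitz for each $\varepsilon>0$. Hence $u\in W^{1,1}_{\rm loc}$. It is not constant, since $\{f_0>0\}$ has finite measure.

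For $0\le t\le1$, let $K_0^t$ and $K_1^t$ be the subgraphs of $f_0-tu$ and $f_1+tu$. These functions have the same positivity sets as $f_0$ and $f_1$. So $t\mapsto P_0(K_0^t)+P_0(K_1^t)$ is convex. By strict convexity of the area integrand, it is smaller at $t=1/2$ than at $t=0$. Therefore
\[
P_0(K_0^t)+P_0(K_1^t)\le2\mu V^\theta-ct\qquad(0<t\le1/2).
\]
On the other hand, $s\mapsto s^{1+b_i}$ is concave. With $\delta=V_B(\mathcal C)$ this gives
\[
V_B(K_0^t)\ge V-t\delta,\qquad V_B(K_1^t)\ge V+t\delta.
\]
By the definition of $\mu$,
\[
P_0(K_0^t)+P_0(K_1^t)\ge\mu\big[(V-t\delta)^\theta+(V+t\delta)^\theta\big]=2\mu V^\theta+O(t^2).
\]
This is a contradiction for small $t$. \eop

\noindent{\sl Proof of Theorem \ref{T2}: } In all three cases $b_i\le a_i$ for every $i$; in case (a) this follows from \eqref{id}. By Theorem \ref{T1}, minimizers exist and are smooth lower sets. Let $K_0,K_1$ be two of them with the same volume, and let $R_0,R_1$ be their radial functions.

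{\sl Case (a).} Put $U_k=R_k^n$, and consider the star-shaped set with $U=(U_0+U_1)/2$. In \eqref{polar} the perimeter is convex in $U$. The volume is concave, since $\theta\ge1$. So this set is also a minimizer, and equality holds a.e. in the triangle inequality for the vectors $(U_k,\nabla U_k/n)$. Hence $\nabla\log U_0=\nabla\log U_1$. Thus $U_0/U_1$ is constant, and the constant is one because the volumes agree.

{\sl Case (b).} If $\theta\ge1$, case (a) applies. Otherwise \eqref{plane} holds, and we use Lemmas \ref{Lcurv} and \ref{L2d} and Lemma B.

{\sl Case (c).} Suppose $K_0\ne K_1$. Since the volumes agree, $R_0-R_1$ takes both signs. Choose a component of $K_0\setminus\overline{K_1}$ and one of $K_1\setminus\overline{K_0}$. Project them radially onto the open simplex $Q\cap\{\sum x_i=1\}$. The images $\mathcal U_\pm$ are open, connected and disjoint. By Lemma \ref{Lwall}, each contains a relative neighbourhood of an interior point of every facet.

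For $N=2$ this is impossible. For $N=3$ the simplex is a triangle. In each of $\mathcal U_+$ and $\mathcal U_-$, take a polygonal tree with one end on each open side. Take a third such tree outside the triangle. On each side, take a segment which contains the three ends and avoids the vertices. The three trees and the three segments yield a plane graph having the complete bipartite graph $K_{3,3}$ as a minor. This is impossible, since $K_{3,3}$ is not planar. \eop

\section{Applications}

\subsection{Products of Hardy weights}

Let $\R^m=\R^{m_1}\times\dots\times\R^{m_N}$ with $N\ge2$, and write its points as $z=(z_1,\dots,z_N)$. Let $0<s_i<m_i$, $s=\sum s_i$ and $\theta=(m-1)/(m-s)$. We denote the Euclidean perimeter by $P$.

\begin{theorem}
Assume that $m_i>\theta(m_i-s_i)$ for all $i$, and that $s\ge1$ or $N=2$. Among the sets $E\subset\R^m$ of finite positive measure and finite weighted volume, the quotient
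\[
P(E)\Big/\Big[\int_E|z_1|^{-s_1}\cdots|z_N|^{-s_N}dz\Big]^\theta
\]
has a positive minimum. The minimizer is unique up to dilations and null sets.
\end{theorem}

\pf Schwarz symmetrization in $z_i$ does not increase $P$. It strictly increases a finite weighted volume, unless almost all slices are centred balls. After symmetrizing in every block we obtain a set $\{(|z_1|,\dots,|z_N|)\in K\}$, where $K$ is a lower set.

Up to a common constant factor, its perimeter and weighted volume are $P_A(K)$ and $V_B(K)$, with $a_i=m_i-1$ and $b_i=a_i-s_i$. Here $w_i=m_i-\theta(m_i-s_i)>0$. Truncation and Theorem \ref{T1} show that $V_B(K)$ is finite if $P(E)$ is. Conversely, a minimizer of {\bf(P)} lifts to a set of finite perimeter and finite weighted volume, hence of finite measure. Now apply Theorem \ref{T2} (a) or (b). \eop

\subsection{Weighted Cheeger constants and eigenvalues}

Let $\Omega\subset Q$ be open, bounded and nonempty, and let $1<p<\infty$. Put
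\[
h(\Omega)=\inf_{E\subset\Omega}\frac{P_A(E)}{V_B(E)},\qquad\lambda_{1,p}(\Omega)=\inf_u\frac{\int_\Omega|\nabla u|^p\,x^{pA-(p-1)B}dx}{\int_\Omega|u|^p\,x^Bdx}.
\]
Here $E$ is admissible, and $u\not\equiv0$ is Lipschitz on $Q$ and vanishes on $Q\setminus\Omega$. The following argument is that of \cite{KF} and \cite[Section 3]{ABCMP2}.

\begin{theorem}
Let $\theta<1$ and $\min w_i\ge1-\theta$. Then
\[
p\,\lambda_{1,p}(\Omega)^{1/p}\ge h(\Omega)\ge\mu(A,B)\,V_B(\Omega)^{\theta-1}>0.
\]
Equality holds in the second inequality if and only if $\Omega$ minimizes {\bf(P)}. In the cases of Theorem \ref{T2}, this determines $\Omega$ up to dilations and null sets.
\end{theorem}

\pf For $E\subset\Omega$ we have
\[
P_A(E)/V_B(E)\ge\mu V_B(E)^{\theta-1}\ge\mu V_B(\Omega)^{\theta-1}.
\]
If $\Omega$ minimizes {\bf(P)}, then $E=\Omega$ gives equality. Conversely, if equality holds, a minimizing sequence for $h(\Omega)$ satisfies $V_B(E_k)\to V_B(\Omega)$. So $E_k\to\Omega$, and lower semicontinuity shows that $\Omega$ minimizes {\bf(P)}.

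By the coarea formula, $h(\Omega)\int|u|^px^B\le p\int|u|^{p-1}|\nabla u|\,x^A$. H\"older's inequality then gives the first estimate. \eop

\section{Appendix}

Two auxiliary results remain to be proved. The first is a version of Steiner symmetrization with density, compare \cite{MHH}. We include the proof because we need the case of equality.

\medskip
\noindent{\bf Lemma A:} {\sl Let $E$ be admissible and $b_i\le a_i$. Let $E^i$ be the $i$-monotone set whose slices have the same $t^{a_i}dt$-measure as those of $E$. Then $V_B(E^i)\ge V_B(E)$ and $P_A(E^i)\le P_A(E)$. Equality of the perimeters implies $E=E^i$. If $E$ is bounded or $j$-monotone, so is $E^i$.}

\medskip
\pf Write $a=a_i$ and $t=x_i$. The volume inequality holds because $t^{b_i-a}$ is nonincreasing. The last assertion is immediate.

Put $m(\hat x)=\int_{E_{\hat x}}t^adt$, which is finite a.e. by Lemma \ref{Lsl}. Let $p$ be as in the proof of that lemma, and let $\rho$ be the measure $t^a\HH$ on $Q\cap\partial^*E$. The projection of $|\nu_i|\rho$ to the $\hat x$-space is $p\,d\hat x$.

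Take $\eta\in C_c^\infty(0,\infty)$ with $0\le\eta\le1$. By the divergence theorem, the gradient of $\int_{E_{\hat x}}\eta\,t^adt$ is the projection of $-\eta\hat\nu\rho$. Let $\eta\uparrow1$. The variations stay locally bounded and $m$ is finite a.e., so Poincar\'e's inequality gives $m\in BV_{\rm loc}$. Moreover $Dm$ is the projection of $-\hat\nu\rho$. The triangle inequality for vector measures yields
\begin{equation}\label{st}
P_A(E)\ge\int\hat x^{\hat A}\sqrt{p^2+|\nabla m|^2}\,d\hat x+\int\hat x^{\hat A}\,d|D^sm|.
\end{equation}

In the variable $t^{a+1}/(a+1)$, the set $E^i$ is the subgraph of $m$. The reduced boundary of such a subgraph consists of a part with normal parallel to $(-\nabla m,1)$ and a vertical part whose area projects to $|D^sm|$, see \cite[Section 4.1.5]{GMS}. Hence $P_A(E^i)$ equals the right-hand side of \eqref{st} with $p$ replaced by
\[
p^*=((a+1)m)^{a/(a+1)}\chi_{\{m>0\}}.
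\]
Finally, $p\ge p^*$, with equality only if $E_{\hat x}$ is empty or an interval starting at $0$. \eop

\noindent{\bf Lemma B:} {\sl Assume \eqref{plane}, and let $K$ be a minimizer. Then $K$ is bounded, and its free boundary joins points $(0,Y)$ and $(X,0)$ with $X,Y>0$. At the first end,
\[
\nu_1\to0,\qquad \xi_1/G\to1/(b_1+1),\qquad\xi_2/G\to0.
\]
The same holds at the second end with the indices exchanged.}

\medskip
\pf {\sl Step 1: Boundedness.} Normalize $V_B(K)=1$. Let $f(t)$ be the height of $K$ over $x=t$, and put $m(t)=V_B(K\cap\{x>t\})$. Apply the isoperimetric inequality to the parts of $K$ on the two sides of $x=t$. Since $\theta<1$, for a.e. large $t$ we get
\[
\frac{2\,t^{a_1}f(t)^{a_2+1}}{a_2+1}\ge\mu\big[m^\theta+(1-m)^\theta-1\big]\ge c\,m^\theta.
\]
With $M=t^{-D}m$ this says $(f/t)^{a_2+1}\ge cM^\theta$. Hence
\[
-tM'\ge\frac{(f/t)^{b_2+1}}{b_2+1}\ge c\,M^{\theta(b_2+1)/(a_2+1)}.
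\]
The exponent is less than one, so $M$ vanishes for large $t$. The same argument applies to $y$. Since $K$ is a nonempty bounded lower set, its free boundary is a monotone curve of finite length with the stated ends.

{\sl Step 2: The first end.} Equation \eqref{EL2} gives
\begin{equation}\label{flux}
\frac d{d\ell}\big(x^{a_1}y^{a_2}\nu_1\big)=\lambda x^{b_1}y^{b_2}\nu_2-a_2x^{a_1}y^{a_2-1}.
\end{equation}
The right-hand side is integrable near $\ell=0$.

Deform $K$ by $(x,y)\mapsto(x,y+\varepsilon\eta(y))$, where $\eta\in C_c^\infty(0,\infty)$ and $\eta(Y)=1$. By minimality, \eqref{flux} and integration by parts,
\[
0=\int\Big[x^{a_1}y^{a_2}\Big(\frac{a_2\eta}y+\eta'(y)\nu_1^2\Big)-\lambda x^{b_1}y^{b_2}\eta\nu_2\Big]d\ell=\lim_{\ell\to0}x^{a_1}y^{a_2}\nu_1.
\]
Now integrate \eqref{flux} from $0$. This first gives $\nu_1\le Cx^{1-d_1}$, so $\nu_1\to0$ and $dx/d\ell\to1$. It then gives
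\[
x^{a_1}y^{a_2}\nu_1=\frac{\lambda Y^{b_2}}{b_1+1}\,x^{b_1+1}(1+o(1))+O(x^{a_1+1}).
\]
Since $d_1>0$, it follows that $\xi_1/G\to1/(b_1+1)$. Also $G\to\infty$ while $\xi_2$ stays bounded. The second end is treated symmetrically. \eop

\end{document}
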